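\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Opt}{\mathsf{OptCost}}
\newcommand{\Lim}{\mathsf{LimCost}}
\newcommand{\md}[1]{\textsc{#1}}
\newcommand{\edge}[2]{\xrightarrow{#1,\ \{#2\}}}

\title{Robust Priced Timed Automata:\\ Undecidable with Four Clocks, Decidable with Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a robust priced timed automaton, a controller tries to reach a target at low cost while a perturbator may shift each delay by up to $\delta$. The limit-strategy upper-bound problem asks whether the controller can meet a given cost bound as $\delta$ tends to $0$. Under the excess semantics, Bouyer, Markey, and Sankur proved this problem undecidable with $10$ clocks, and Guha, Krishna, Manasa, and Trivedi lowered the number to $5$. We determine the exact number for non-negative prices. The problem is undecidable with $4$ clocks and prices in $\{0,1\}$. With $3$ clocks it is decidable, and the optimal limit cost is computable and rational when finite. Here strategies may depend on $\delta$. For strategies that may not, we also prove undecidability with $4$ clocks, and with $3$ clocks we compute the infimum of their limit costs.
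\end{abstract}

\section{Introduction}

Priced timed games model the synthesis of real-time controllers that must reach a goal using as little of some resource as possible. How hard they are to solve depends on the number of clocks. Optimal costs are computable with one clock~\cite{BLMR06,MPR25}. Undecidability was shown for three clocks~\cite{BBM06}, then for two clocks with negative prices~\cite{BGKMMT14}, and recently for two clocks with non-negative prices~\cite{GOVW}.

A physical controller cannot realise delays exactly. Bouyer, Markey, and Sankur~\cite{BMS12,BMS13} therefore let an opponent, the \emph{perturbator}, change each delay by at most $\delta$. In the \emph{conservative} semantics a guard must hold after every such change. In the \emph{excess} semantics it need only hold for the delay that was proposed. Under the conservative semantics, optimal limit costs are computable for automata~\cite{BMS13}, for divergent games~\cite{MPR24}, and for a wide class of one-clock games~\cite{BGP26}. Under the excess semantics, reachability is decidable~\cite{BMS12}, but the limit-strategy upper-bound problem is undecidable even when the controller owns every location. This was proved for $10$ clocks in~\cite{BMS13}. Guha, Krishna, Manasa, and Trivedi~\cite{GKMT15} proved it for $5$ clocks, and also gave an algorithm for one clock and a fixed $\delta$. We know of no later improvement of the bound $5$, and of no algorithm for the limit cost under the excess semantics.

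We show that the problem is undecidable with $4$ clocks and decidable with $3$. Both results come from one observation. Think of each clock as a point on a circle of length $1$, given by its last reset time modulo $1$. A small perturbation has a lasting effect only if it decides the order of two points that almost coincide. So whenever the perturbator makes a decision that matters, one clock is tied to another. With four clocks, three distinct points remain. They store two numbers, which is enough to compare the old and new values of a register. With three clocks, only one number remains. The game can then be played on an interval, and we solve it by a convexity argument.

\section{Preliminaries}

Let $\C$ be a finite non-empty set of clocks. A \emph{valuation} is a map $\nu:\C\to\R_{\ge0}$. We write $\nu+d$ for the valuation after $d$ time units, and $\nu[R{:=}0]$ for the result of resetting the clocks in $R\subseteq\C$. A \emph{guard} is a conjunction of constraints $x\bowtie c$ with $x\in\C$, $c\in\N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

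\begin{definition}[Priced timed automata]
A \emph{priced timed automaton} is a tuple $\A=(L,\ell_0,\C,E,\eta,T)$. Here $L$ is a finite set of locations, $T\subseteq L$ is the set of targets, $\ell_0\in L\setminus T$ is the initial location, and $\eta:L\to\N$ gives the prices. The finite set $E$ consists of edges $(\ell,g,R,\ell')$, with a guard $g$ and a reset set $R\subseteq\C$.
\end{definition}

As in the undecidability theorem of~\cite{GKMT15}, prices are non-negative and targets carry no final cost. We assume nothing about cycles, and clocks need not be bounded.

We use two classical facts. Halting of deterministic two-counter machines, started with both counters at zero, is undecidable~\cite{Min67}. The first-order theory of $(\R,+,<)$ with rational constants has effective quantifier elimination~\cite{FR75}.

\section{Robust Semantics}

A \emph{robust priced timed automaton} (RPTA) is a priced timed automaton with the following semantics~\cite{BMS13,GKMT15}.

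\begin{definition}[Excess perturbation semantics]
Fix $\delta>0$. A play starts in $(\ell_0,\mathbf 0)$. In a state $(\ell,\nu)$ with $\ell\notin T$, the controller proposes a delay $d\ge\delta$ and an edge $(\ell,g,R,\ell')$ such that $\nu+d$ satisfies $g$. The perturbator chooses $\varepsilon\in[-\delta,\delta]$. The play moves to $(\ell',(\nu+d+\varepsilon)[R{:=}0])$ at cost $\eta(\ell)(d+\varepsilon)$.

A play that reaches $T$ stops there, and its cost is the sum of the costs of its steps. The cost is $+\infty$ if the play is infinite or the controller fails to make a legal proposal.
\end{definition}

A \emph{strategy} $\sigma$ of the controller maps $\delta$ and a finite play to a proposal. Let $\Cost^\delta(\sigma)$ be the supremum of the costs of its plays for the bound $\delta$, and put
\[
\Opt^\delta(\A)=\inf_\sigma\Cost^\delta(\sigma),\qquad
\Lim(\sigma)=\limsup_{\delta\to0}\Cost^\delta(\sigma).
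\]
The \emph{limit-strategy upper-bound problem} asks, given $\A$ and $K\in\mathbb Q$, whether $\Lim(\sigma)\le K$ for some $\sigma$. We shall see that $\Opt^\delta(\A)$ always converges, so requiring the upper limit to be a limit gives the same problem.

We let strategies depend on $\delta$ because the legal delays do. The problem is then the excess counterpart of the robust value problem of~\cite{BGP26}. The definition in~\cite{GKMT15} can also be read as asking for a strategy that does not depend on $\delta$. We call such strategies \emph{uniform} and consider them as well.

\begin{theorem}[Known result~\cite{GKMT15}]
The limit-strategy upper-bound problem is undecidable for RPTA with $5$ clocks and prices in $\{0,1\}$.
\end{theorem}

Our results are the following two theorems.

\begin{theorem}\label{thm:undec}
The limit-strategy upper-bound problem is undecidable for RPTA with $4$ clocks and prices in $\{0,1\}$, even for the fixed bound $K=15$. The same holds if only uniform strategies are allowed.
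\end{theorem}

\begin{theorem}\label{thm:dec}
Let $\A$ be an RPTA with at most $3$ clocks. The limit $V=\lim_{\delta\to0}\Opt^\delta(\A)$ exists, belongs to $\mathbb Q\cup\{+\infty\}$, and is computable. A strategy with $\Lim(\sigma)\le K$ exists if and only if $V\le K$, so the limit-strategy upper-bound problem is decidable. Moreover, $V$ is the infimum of $\Lim(\sigma)$ over uniform strategies.
\end{theorem}

For uniform strategies, Theorem~\ref{thm:dec} answers the question for every $K\neq V$. We do not decide whether a uniform strategy attains $V$ exactly.

Sections~\ref{sec:undec} and~\ref{sec:dec} prove the two theorems. The proofs of three lemmas are in the appendix.

\section{Undecidability with 4 clocks}\label{sec:undec}

Let $\M$ be a two-counter machine with counters $c_1,c_2$. An instruction either increments a counter, or tests a counter and decrements it if it is non-zero, or halts. We assume that the first instruction is not the halt instruction.

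We use the clocks $x,y,z,u$. A valuation \emph{encodes} the pair $(a,b)$ if
\[
a>0,\quad b>0,\quad a+b<1,\qquad x=a+b,\quad y=b,\quad z=0 .
\]
We call $b$ the \emph{register}; the number $a$ is its previous value. If the counters hold $c_1,c_2$ after $n$ instructions, the register should hold
\[
r_n=\tfrac12\cdot2^{-c_1}3^{-c_2}5^{-n}.
\]

The ingredients have precedents. Encoding both counters in one number, with zero tests checked by repeated multiplication, is done in~\cite{BGKMMT14,GOVW}. Exits whose extra cost vanishes along an infinite run appear in~\cite{BJM15,GOVW}. Branching on the sign of a perturbation is used in~\cite{BMS13,GKMT15}. The saving over~\cite{GKMT15} comes from a choice module that needs only one extra clock.

\subsection{Basic modules}

Edges are labelled with their guard and reset set. Prices are $0$ except in \md{Pay}. Call the perturbator \emph{quiet} if it perturbs no edge other than the third edge of \md{Choice}. The effects stated below are exact against a quiet perturbator, unless the rule $d\ge\delta$ blocks the controller, in which case the cost is $+\infty$. Each module is entered with an encoding of some pair $(a,b)$.

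\paragraph{\md{Round}.} This is the path
\[
\circ\edge{x=1}{x}\circ\edge{y=1}{y}\circ\edge{z=1}{z}.
\]
Its delays are $1-a-b$, $a$ and $b$, and it ends with an encoding of $(a,b)$. To let the controller choose among several continuations, we use a \md{Round} with one copy of the last edge for each.

\paragraph{\md{Pay}$(f)$.} Let $f(a,b)=k_1(1-a-b)+k_2a+k_3b$ with $k_1,k_2,k_3\in\N$ not all zero. Chain $\max_ik_i$ rounds, give the $i$th location price $1$ in the first $k_i$ of them, and end in a target. The cost is $f(a,b)$. This module exists for every non-zero affine $f$ whose values at $(0,0)$, $(1,0)$ and $(0,1)$ are in $\N$.

\paragraph{\md{Choice}.} This is the path
\[
\circ\edge{x=1}{x}\circ\edge{y=1}{y}\circ\edge{z=1}{u}\circ\edge{x=1}{x}\circ\edge{y=1}{y}\circ
\]
followed by two outgoing edges. Their guards are $z=2\wedge u\ge1$ and $z=2\wedge u<1$, and both reset $z$.

If the third edge is perturbed by $\varepsilon$, then $u=1-\varepsilon$ when $z=2$. So exactly one outgoing edge is enabled, and the perturbator selects it by playing $\varepsilon=0$ or $\varepsilon=\delta$. The third edge resets none of $x,y,z$. Hence the module ends with an encoding of $(a,b)$ in both cases.

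\paragraph{\md{Shift}.} This is a single edge with guard $y<1$ that resets $x$. The controller chooses a delay $b'$ with $b+b'<1$. Afterwards $y=b+b'$, $z=b'$ and $x=0$. Thus $(b,b')$ is encoded, with $(y,z,x)$ in the roles of $(x,y,z)$. The automaton has three copies of every module, one for each cyclic renaming of $x,y,z$, and \md{Shift} leads from one copy to the next.

\subsection{Instruction modules}

We first combine the basic modules.
\begin{itemize}
\item \md{Check}$(f)$ uses two copies of \md{Choice} to let the perturbator continue, enter \md{Pay}$(15+f)$, or enter \md{Pay}$(15-f)$. We use it for $f=2b-1$ and for $f=qb-pa$ with $1\le p,q\le15$, so both \md{Pay} modules exist.
\item \md{Mult}$(p/q)$ is \md{Shift} followed by \md{Check}$(qb-pa)$.
\item \md{Verify}$(P)$, for $P\subseteq\{2,3,5\}$, lets the controller run modules \md{Mult}$(p)$ with $p\in P$, any number of times and in any order. The controller then ends the play through \md{Check}$(2b-1)$ followed by \md{Pay}$(15)$.
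\end{itemize}

The automaton starts with $\circ\edge{x<1}{y}\circ\edge{x<1}{z}$, which produces an encoding of a pair chosen by the controller. Then come \md{Check}$(2b-1)$ and the module of the first instruction. Put $\pi_1=2$ and $\pi_2=3$.
\begin{itemize}
\item An increment of $c_i$ is \md{Mult}$(1/(5\pi_i))$.
\item In a test of $c_i$, the controller chooses a branch. The zero branch is \md{Mult}$(1/5)$, and has $P=\{2,3,5\}\setminus\{\pi_i\}$. The non-zero branch is \md{Mult}$(\pi_i/5)$, and has $P=\{2,3,5\}$. Each branch ends with a \md{Choice} between the corresponding next instruction and \md{Verify}$(P)$.
\end{itemize}
The multipliers of the instructions lie in $[1/15,3/5]$, so
\begin{equation}\label{eq:rn}
\tfrac12\,15^{-n}\le r_n\le\tfrac12\,(3/5)^n .
\end{equation}

\subsection{Complete Reduction}

We build two automata from these modules. In $\A_\M$, the controller may take an \emph{exit} to \md{Pay}$(15+b)$ before each instruction, and must take it at the halt instruction. In $\A'_\M$ there are no exits, and the halt instruction is \md{Pay}$(15)$. The next two lemmas are proved in Appendix~\ref{app:undec}.

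\begin{lemma}\label{lem:honest}
If $\M$ does not halt, then for every $N$ there is a uniform strategy in $\A_\M$ with limit cost at most $15+r_N$. If $\M$ halts, there is a uniform strategy in $\A'_\M$ with limit cost at most $15$.
\end{lemma}

\begin{lemma}\label{lem:punish}
Let $N\ge1$, $\gamma=15^{-N}/4$ and $\kappa=5^{-5N-3}\gamma$. In both automata and for every $\delta>0$, the perturbator has a quiet strategy under which every play of cost less than $15+\kappa$ behaves as follows. It follows the run of $\M$ until it completes $N$ instructions, takes an exit, or reaches the halt instruction. After $n\le N$ of these instructions, its register satisfies $|b-r_n|<\gamma$.
\end{lemma}

Theorem~\ref{thm:undec} follows from the next lemma.

\begin{lemma}
\begin{enumerate}
\item $\M$ does not halt if and only if $\A_\M$ has a strategy with limit cost at most $15$.
\item $\M$ halts if and only if $\A'_\M$ has a uniform strategy with limit cost at most $15$.
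\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\M$ does not halt. Lemma~\ref{lem:honest} and~\eqref{eq:rn} give $\limsup_{\delta\to0}\Opt^\delta(\A_\M)\le15$. For each $\delta$, let the controller play within $\delta$ of the optimum. This strategy has limit cost at most $15$.

Suppose that $\M$ halts after $N$ instructions, and let the perturbator play as in Lemma~\ref{lem:punish}. A play of cost less than $15+\kappa$ takes an exit after some $n\le N$ instructions. It then pays $15+b>15+r_n-\gamma\ge15+\gamma$, a contradiction. So $\Opt^\delta(\A_\M)\ge15+\kappa$ for every $\delta$.

(2) If $\M$ halts, apply Lemma~\ref{lem:honest}. Suppose that it does not, and let $\sigma$ be uniform with finite limit cost. Choose $\delta_0$ with $\Cost^{\delta_0}(\sigma)<\infty$. Then $\sigma$ proposes only delays of at least $\delta_0$ as long as all perturbations are at most $\delta_0$ in absolute value.

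Choose $N$ with $(3/5)^N<\delta_0$. For any $\delta\le\delta_0$, let the perturbator play as in Lemma~\ref{lem:punish}. A play of cost less than $15+\kappa$ completes $N$ instructions, and its register is then $b<r_N+\gamma<\delta_0$. But $b$ is the delay proposed at the last \md{Shift}, a contradiction. Hence $\Lim(\sigma)\ge15+\kappa$.
\end{proof}

\section{Decidability of Three-clock RPTA}\label{sec:dec}

We perform two transformations. The first removes $\delta$ and works for any number $k$ of clocks. It produces a \emph{gap game}, in which the perturbator has only finitely many options at each move. The second uses $k\le3$ to reduce the gap game to a game on the interval $[0,1]$. We then solve that game.

The gap game draws on two earlier abstractions. Regions annotated with information about closeness to their facets are used for robust reachability in~\cite{BMS12}. Decomposing runs into runs through the corners of regions is the standard tool for priced timed automata~\cite{BBBR07}.

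\subsection{Transformation 1: RPTA to gap game}

Let $M$ be the largest constant in the guards of $\A$. If a clock $x$ was last reset at time $t_x$, we call the instants in $t_x+\Z$ its \emph{marks}. The gap game groups marks that are close on the scale of $\delta$. It records the order inside each group and the distances between groups.

A \emph{block} is a set of clocks with a total preorder. A block with $s$ equivalence classes has $2s+1$ \emph{slots}: the classes themselves, and the places before, between and after them.

A \emph{node} is a tuple $q=(\ell,(B_0,\dots,B_{m-1}),n,\varphi)$, where
\begin{itemize}
\item $\ell\in L\setminus T$;
\item the blocks $B_j$ partition $\C$, and only the \emph{current block} $B_0$ may be empty;
\item $n:\C\to\{0,\dots,M+1\}$ gives the value of each clock at its latest mark, capped at $M+1$, where the marks in $B_0$ count as passed;
\item $\varphi\in\{0,1\}$ records whether time has elapsed since the last edge.
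\end{itemize}
The node has $m\le k+1$ \emph{gaps}. Gap $j\in\{1,\dots,m\}$ lies between $B_{j-1}$ and $B_j$, where $B_m=B_0$. A \emph{configuration} $(q,w)$ adds a vector $w\in\R_{\ge0}^m$ of gap lengths. There is also a final node $\bot$, with one gap. The initial node $q_0$ has location $\ell_0$, one block consisting of the single class $\C$, $n=0$ and $\varphi=0$.

A slot of $B_0$ \emph{satisfies} a guard if the guard holds for the following values. A clock $x$ has value $n(x)$ if the slot is its class. It has value $n(x)-\frac12$ if $x\in B_0$ and the slot precedes its class. Otherwise it has value $n(x)+\frac12$.

\begin{definition}[Gap game]
In a configuration $(q,w)$ with $q\ne\bot$, the controller has the following moves.
\begin{itemize}
\item \emph{Advance}, at cost $\eta(\ell)w_1$. The blocks become $(B_1,\dots,B_{m-1},B_0)$ and the vector becomes $(w_2,\dots,w_m,w_1)$. On the new current block, $n$ increases by $1$, up to $M+1$. The flag $\varphi$ becomes $1$.
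\item \emph{Stop} at $\lambda\in[0,1]$, at cost $\eta(\ell)\lambda w_1$. The blocks become $(\emptyset,B_1,\dots,B_{m-1},B_0)$ and the vector becomes $((1-\lambda)w_1,w_2,\dots,w_m,\lambda w_1)$. The flag becomes $1$.
\item \emph{Fire} an edge $(\ell,g,R,\ell')$, at cost $0$. This requires that $\varphi=1$ and that some slot of $B_0$ satisfies $g$. If $\ell'\in T$, the game moves to $\bot$ and all gaps are merged. Otherwise the perturbator selects any slot of $B_0$, and the clocks of $R$ leave their places and are put together in that slot. The location becomes $\ell'$, the map $n$ becomes $0$ on $R$, and the flag becomes $0$.
\end{itemize}
After each move, every empty block other than the current one is deleted and its two adjacent gaps are merged. Merging gaps adds their lengths.
\end{definition}

The successor nodes of a move depend on neither $w$ nor $\lambda$. The new vector does not depend on the perturbator's selection.

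A \emph{plan} from $q$ is a finite tree of nodes with root $q$ and all leaves $\bot$. Each inner vertex is labelled with a move and has one child for each successor of that move. Along each branch, the total cost is a linear form in the initial vector $w$, with non-negative coefficients. The cost of the plan is the maximum of these forms. Let $U(q,w)$ be the infimum of the costs of all plans from $q$. In particular $U(\bot,w)=0$.

Call $q$ \emph{live} if there is a plan from $q$. The live nodes are computable by solving a finite reachability game, and $U(q,w)$ is finite exactly when $q$ is live. We need three more properties.
\begin{description}
\item[(P1)] If $c>0$ and $w'\ge cw$ in every coordinate, then $U(q,w')\ge c\,U(q,w)$. This holds for the cost of each plan.
\item[(P2)] If a move from $(q,w)$ costs $c$ and yields the vector $w'$, then $U(q,w)\le c+\max_{q'}U(q',w')$, where $q'$ ranges over its successors. To see this, follow the move with almost optimal plans.
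\item[(P3)] If $q$ is live, then $U(q,\cdot)$ is continuous. It is upper semicontinuous as an infimum of continuous functions. It is lower semicontinuous by (P1), since for $c<1$ every $w'\ge0$ close enough to $w$ satisfies $w'\ge cw$.
\end{description}

\begin{lemma}\label{lem:gap}
Let $\A$ have any number of clocks, and let $V=U(q_0,(1))$.
\begin{enumerate}
\item $\Opt^\delta(\A)\ge V$ for every $\delta>0$.
\item For every real $K>V$ there is a uniform strategy with $\Lim(\sigma)<K$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:gap}. The lemma shows that $\Opt^\delta(\A)$ tends to $V$, and that $V$ is the infimum of the limit costs of uniform strategies. No strategy has limit cost below $V$, and playing within $\delta$ of the optimum for each $\delta$ achieves $V$. To prove Theorem~\ref{thm:dec}, it remains to compute $V$ when $k\le3$.

\subsection{Transformation 2: Gap game to interval game}

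\begin{lemma}\label{lem:narrow}
If a move has several successors, each of them has at most $k-1$ gaps.
\end{lemma}

\begin{proof}
The move fires an edge, and its result depends on the selected slot. This requires $R\neq\emptyset$ and $B_0\setminus R\ne\emptyset$. So the new current block contains at least two clocks. No block is empty, so there are at most $k-1$ blocks.
\end{proof}

From now on $k\le3$. Call a node \emph{narrow} if it has at most two gaps. A \emph{segment} is a sequence of consecutive moves from a narrow node, with the numbers $\lambda$ left unspecified, that ends at the first move that has several successors or leads to $\bot$. Every plan from a narrow node other than $\bot$ begins with a segment. By Lemma~\ref{lem:narrow}, the successors of the last move are narrow. They share the same gaps, which we call the \emph{final gaps} of the segment.

We regard gap lengths as masses. A move carries the mass of each old gap to new gaps along \emph{routes}, and each route has a price per unit of mass.
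\begin{itemize}
\item In a stop, gap $1$ has two routes. One has price $\eta(\ell)$ and carries the share $\lambda$. The other has price $0$ and carries the rest.
\item In an advance, gap $1$ has one route, of price $\eta(\ell)$.
\item In all other cases a gap has one route, of price $0$.
\end{itemize}
Every old gap is the start of a route, and every new gap is the end of one. A \emph{thread} of a segment is a sequence of consecutive routes, one for each move. Its price is the sum of their prices.

Playing a segment from the vector $w$ amounts to distributing each $w_i$ among the threads that start in gap $i$. The cost is the sum of mass times price over all threads, and the final vector lists the masses arriving in the final gaps. Indeed, given the numbers $\lambda$, assign to a thread from $i$ the mass $w_i$ times the product of the shares of its routes. Conversely, given the masses, let each $\lambda$ be the fraction of the mass then in gap $1$ that takes the first route. If that mass is zero, any $\lambda$ will do.

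A \emph{position} is a triple $s=(q,i,j)$, where $q$ is narrow and $\{i,j\}$ is its set of gaps. Thus $i=j$ if there is only one gap. For $a\in[0,1]$, the pair $(s,a)$ stands for the configuration $(q,ae_i+(1-a)e_j)$, where the $e_i$ are unit vectors. We write $U_s(a)$ for the value of $U$ there, and $\bot$ for the position $(\bot,1,1)$.

\begin{definition}[Interval game]
A \emph{jump} $\xi$ from $s=(q,i,j)$ consists of a segment from $q$, an enumeration $(i',j')$ of its final gaps (with $i'=j'$ if there is only one), and two or three threads. There is a thread from $i$ to $i'$, of price $\alpha_1$, and one from $j$ to $j'$, of price $\alpha_2$. The optional third thread has price $\beta$. The jump takes $a$ to a number $a'\in[0,1]$ as follows.
\begin{center}
\begin{tabular}{lll}
third thread & allowed $a'$ & cost $c_\xi(a,a')$\\\hline
none & $a'=a$ & $\alpha_1a+\alpha_2(1-a)$\\
from $j$ to $i'$ & $a'\ge a$ & $\alpha_1a+\beta(a'-a)+\alpha_2(1-a')$\\
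from $i$ to $j'$ & $a'\le a$ & $\alpha_1a'+\beta(a-a')+\alpha_2(1-a)$
\end{tabular}
\end{center}
The perturbator then picks a position from the set $S_\xi$ of all $(q',i',j')$ with $q'$ a successor of the last move. A jump is \emph{short} if its segment has at most $64|Q|$ moves, where $Q$ is the set of nodes.
\end{definition}

Each row of the table is a distribution of mass among threads, so every jump can be played in the gap game. The next lemma is a converse.

\begin{lemma}\label{lem:jump}
For every way of playing a segment from $(s,a)$, some short jump from $(s,a)$ reaches the same configurations at no greater cost.
\end{lemma}

\begin{proof}
Record the masses in a $2\times2$ table, with rows for the initial gaps and columns for the final gaps. The row sums are $a$ and $1-a$. If there is only one initial or final gap, treat it as two copies and divide its mass between them. Call a cell \emph{usable} if some thread joins its two gaps. We may send the mass of each cell along a cheapest such thread. Every row and every column has a usable cell.

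Suppose that all four cells are usable. Adding a number to both diagonal entries and subtracting it from the other two preserves the row and column sums, and changes the cost linearly. So we can make one entry zero without increasing the cost.

In all cases, the masses are now supported on a set of two or three usable cells that meets every row and column. Such a set contains one of the two diagonals. After ordering the final gaps suitably, we have a jump.

Finally, suppose that before two different moves the node is the same and each chosen thread is in the same gap. Delete the part of the segment between these two points. Prices are non-negative, so no thread becomes more expensive. There are at most three threads and at most four gaps, so repeating this gives a short jump.
\end{proof}

If $q_0$ is not live, then $V=+\infty$. Assume that it is live. Keep only the positions with a live node, and only the short jumps all of whose successors are kept. These form finite, computable sets.

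A \emph{sub-solution} is a family of functions $v_s:[0,1]\to\R$ such that $v_\bot=0$ and
\begin{equation}\label{eq:sub}
v_s(a)\le c_\xi(a,a')+\max_{s'\in S_\xi}v_{s'}(a')
\end{equation}
for every jump $\xi$ from $s$ and every allowed pair $(a,a')$.

\begin{lemma}\label{lem:greatest}
The family $(U_s)$ is the greatest sub-solution.
\end{lemma}

\begin{proof}
Applying (P2) along a segment shows that $(U_s)$ is a sub-solution.

Let $v$ be any sub-solution. We show that $v_s(a)$ is at most the cost of every plan from $(s,a)$, by induction on the height of the plan. This is clear for $s=\bot$. Otherwise the plan begins with a segment and continues with a plan of smaller height from each successor. In particular these successors are live. Replace the segment by the jump of Lemma~\ref{lem:jump}, and apply~\eqref{eq:sub} and the induction hypothesis.
\end{proof}

\subsection{Solving the interval game}

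Jumps can move $a$ in both directions and can be repeated without bound, so we do not iterate~\eqref{eq:sub}. Instead we show that $V$ is attained by a piecewise affine sub-solution with a bounded number of pieces. Describing a trajectory by the sequence of convex cells that it crosses is a known technique for multi-mode systems; see for example~\cite{KKSTT17}.

Write $c_\xi(a,a')=f_\xi(a)+h_\xi(a')$, where $f_\xi$ and $h_\xi$ are affine with integer coefficients. A \emph{certificate} is a family of real functions $v_s$ and $\psi_\xi$ on $[0,1]$ such that, for every $a$ and every jump $\xi$ from a position $s$,
\begin{equation}\label{eq:cert}
v_\bot(a)=0,\qquad
v_s(a)\le f_\xi(a)+\psi_\xi(a),\qquad
\psi_\xi(a)\le h_\xi(a)+\max_{s'\in S_\xi}v_{s'}(a),
\end{equation}
and such that
\begin{equation}\label{eq:mono}
\psi_\xi\text{ is non-decreasing if $\xi$ has type $a'\ge a$, and non-increasing if it has type $a'\le a$.}
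\end{equation}

In a certificate we have $\psi_\xi(a)\le\psi_\xi(a')$ for every allowed pair $(a,a')$. Hence $(v_s)$ is a sub-solution. Conversely, put $v_s=U_s$ and
\begin{equation}\label{eq:canon}
\psi_\xi(a)=\min_{a'\text{ allowed from }a}\Big(h_\xi(a')+\max_{s'\in S_\xi}U_{s'}(a')\Big).
\end{equation}
This is a certificate by Lemma~\ref{lem:greatest}, and its functions are continuous by (P3).

The point of this reformulation is that~\eqref{eq:cert} involves only one value of $a$ at a time. Consider the vectors $(a,(v_s)_s,(\psi_\xi)_\xi)$ of real numbers that satisfy $0\le a\le1$ and~\eqref{eq:cert}. They form a union of closed convex rational polyhedra $\Pi_1,\dots,\Pi_N$, one for each way of selecting a member of every set $S_\xi$.

A \emph{chain} is a sequence $\Gamma_0,\dots,\Gamma_r$ of such vectors, with $r\le N$, such that
\begin{itemize}
\item the first coordinates satisfy $0=a_0<a_1<\dots<a_r=1$;
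\item any two consecutive vectors lie in a common polyhedron $\Pi_p$;
\item along the sequence, each coordinate $\psi_\xi$ is monotone as required in~\eqref{eq:mono}.
\end{itemize}
Let $s_0=(q_0,1,1)$, so that $U_{s_0}(0)=V$.

\begin{lemma}\label{lem:chain}
$V$ is the maximum, over all chains, of the coordinate $v_{s_0}$ of $\Gamma_0$.
\end{lemma}

\begin{proof}
Interpolate a chain linearly. Convexity of the polyhedra gives~\eqref{eq:cert}, and~\eqref{eq:mono} is preserved. So we obtain a certificate, and $v_{s_0}(0)\le V$ by Lemma~\ref{lem:greatest}.

For the converse, let $\Gamma(a)$ be the continuous curve given by the certificate~\eqref{eq:canon}. Put $a_0=0$, and suppose that $a_j<1$ has been defined. There are finitely many polyhedra, so some $\Pi_p$ contains $\Gamma(a)$ for values $a>a_j$ arbitrarily close to $a_j$. Since $\Pi_p$ is closed, it contains $\Gamma(a_j)$. Put
\[
a_{j+1}=\max\{a\in[0,1]:\Gamma(a)\in\Pi_p\}>a_j .
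\]
The curve never returns to $\Pi_p$ after $a_{j+1}$, so no polyhedron is selected twice. We therefore reach $1$ in at most $N$ steps. The vectors $\Gamma(a_j)$ form a chain, and the coordinate $v_{s_0}$ of $\Gamma(0)$ is $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Chains have length at most $N$, and the polyhedra are computable. So the set of values in Lemma~\ref{lem:chain} is defined by a computable first-order formula over $(\R,+,<)$ with rational constants. Quantifier elimination writes this set as a finite union of intervals with rational or infinite endpoints. Its maximum $V$ is therefore rational and computable. The other claims were derived from Lemma~\ref{lem:gap}.
\end{proof}

\section{Conclusion and Future Work}

Under the excess semantics and with non-negative prices, four is the least number of clocks for which the limit-strategy upper-bound problem for automata is undecidable. For any number of clocks, the optimal limit cost is the value of a game that does not mention $\delta$ and in which the perturbator has finitely many options at each move.

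Three questions remain. The first is whether one can decide, with three clocks, if a uniform strategy attains the optimal limit cost exactly. The second concerns negative prices, for which property (P1) fails and our algorithm does not apply. The third is the complexity of the three-clock problem, which we have not tried to optimise.

\appendix

\section{Undecidability Proof}\label{app:undec}

\subsection{Proof of Lemma~\ref{lem:honest}}

First ignore perturbations, and let the perturbator select the outgoing edges of \md{Choice} freely. The controller starts with $(a,b)=(1/4,1/2)$, takes the correct branch of every test, and performs every multiplication exactly. After a correct branch, $1/(2b)$ is a product of primes from the corresponding set $P$. So in \md{Verify}$(P)$ the controller can multiply up to $b=1/2$, and does so. In $\A_\M$ it takes the exit after $N$ instructions. In $\A'_\M$ it continues to the halt instruction.

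Consecutive register values are distinct and at most $1/2$, so $a+b<1$ always holds. Every \md{Check}$(f)$ is entered with $f=0$. We obtain a finite tree of \emph{nominal runs}. Each costs $15$, except for the run through the exit, which costs $15+r_N$. Let $H$ bound their numbers of edges. Choose $\mu>0$ such that all their delays are at least $\mu$, and the guards of the two initial edges and of \md{Shift} hold with margin at least $\mu$.

In the perturbed game, the controller proposes the nominal delay on the initial edges and on \md{Shift}. On every other edge it proposes the delay imposed by the equality in the guard. At the end of \md{Choice} it takes whichever edge is enabled. This strategy is uniform.

Each edge is proposed at a fixed offset from time $0$ or from the instant of an earlier edge, and the offset is the same as in the nominal run. By induction, the $i$th edge is taken within $i\delta$ of its nominal instant. Hence delays and clock values differ from the nominal ones by at most $2H\delta$. If $(2H+1)\delta<\mu$, all proposals are legal, and the cost exceeds the nominal cost by at most $2H^2\delta$. \qed

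\subsection{Proof of Lemma~\ref{lem:punish}}

The perturbator is quiet. At \md{Check}$(f)$ it continues if $|f|<\kappa$, and otherwise enters the \md{Pay} module of cost $15+|f|$. It enters \md{Verify} exactly when the controller first takes a branch that disagrees with the run of $\M$.

Consider a play of cost less than $15+\kappa$. It reaches a target, and $|f|<\kappa$ at each of its checks. At any point, let $r$ be $1/2$ times the product of the multipliers of the \md{Mult} modules completed so far. After the initial check, $|b-r|<\kappa$. Every multiplier is at most $5$, so a \md{Mult} module turns an error $e$ into an error less than $5e+\kappa$. After $j$ such modules the error is therefore less than $5^{j+1}\kappa$. In particular,
\begin{equation}\label{eq:err}
|b-r|<\gamma\qquad\text{as long as }j\le5N+2 .
\end{equation}
While the play follows $\M$, we have $r=r_n$ after $n$ instructions. So it suffices to exclude a wrong branch among the first $N$ instructions.

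Suppose that the first wrong branch occurs there, in a test of $c_i$. The play enters \md{Verify}. At that point $2r$ is a fraction with denominator at most $15^N$, and so $2r>2^{-4N}$. Each further multiplication is by an integer that is at least $2$. After $4N+2$ of them we would have $r>2$, and then $b>1$ by~\eqref{eq:err}, which is impossible. Thus the play reaches the last check of \md{Verify} with~\eqref{eq:err} in force.

Consider the exponent of $\pi_i$ in $2r$. After a wrong zero branch it is negative, and \md{Verify} cannot change it. After a wrong non-zero branch it is positive, and \md{Verify} cannot decrease it. In both cases $2r\ne1$ at the last check. The denominator is still at most $15^N$, so $|2r-1|\ge15^{-N}=4\gamma$. By~\eqref{eq:err}, $|2b-1|>2\gamma>\kappa$. This contradicts $|f|<\kappa$. \qed

\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

\subsection{Frames}

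Consider a finite play of $\A$. Let $t$ be the instant of its last edge, or $0$ if it has none. A \emph{frame} is an increasing sequence $(I_j)_{j\in\Z}$ of disjoint compact intervals, called \emph{windows}, such that $I_{j+m}=I_j+1$ for some $m\ge1$ and every mark lies in a window. Windows have length less than $1$, so each contains at most one mark of each clock.

The frame \emph{realises} the node $(\ell,(B_0,\dots,B_{m-1}),n,\varphi)$ if $\ell$ is the current location and the following hold.
\begin{itemize}
\item $B_j$ consists of the clocks with a mark in $I_j$, ordered by the positions of these marks.
\item $n(x)$ is the value of $x$ at its last mark not exceeding $\max I_0$, capped at $M+1$.
\item If $\varphi=0$ then $t\in I_0$, and if $\varphi=1$ then $t<\min I_0$.
\end{itemize}
Each instant of $I_0$ lies in one slot of $B_0$. If all marks are interior to their windows, every slot contains an interior point of $I_0$.

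\emph{If $\varphi=1$, a guard holds at an instant of $I_0$ exactly when the slot of that instant satisfies it.} To see this, let $\bar n$ be the uncapped value of $n(x)$. If $x\in B_0$, the value of $x$ lies in $(\bar n-1,\bar n)$, equals $\bar n$, or lies in $(\bar n,\bar n+1)$, according as the instant is before, at, or after its mark. If $x\notin B_0$, the value lies in $(\bar n,\bar n+1)$. If $\bar n>M$, all these values exceed $M$.

The moves of the gap game correspond to the following operations on frames.
\begin{itemize}
\item An advance renumbers the windows so that $I_1$ becomes $I_0$.
\item A stop inserts a window strictly between $I_0$ and $I_1$, together with its integer translates, and makes it the new $I_0$.
\item Firing takes the edge at an instant of $I_0$ that lies in the slot selected by the perturbator.
\end{itemize}
After each operation we delete the windows without marks, except for $I_0$ and its integer translates. By the definitions, the new frame realises the corresponding successor node.

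\subsection{The lower bound}

Fix $\delta>0$ and $\theta\in(0,1)$. Choose $\theta_0,\theta_1,\ldots\in(0,1)$ with $\prod_i(1-\theta_i)\ge1-\theta$.

The perturbator simulates the gap game. It maintains a frame whose windows are shorter than $\delta$ and contain all marks in their interiors. Let $q$ be the node realised by the frame, let $w_j>0$ be the distance between $I_{j-1}$ and $I_j$, and let $c$ be the total cost of the simulated moves. After $i$ stops, the invariant is
\begin{equation}\label{eq:inv}
c+U(q,w)\ \ge\ V\prod_{j=0}^{i}(1-\theta_j).
\end{equation}
Initially the windows are centred at the integers and have a positive length less than $\min(\delta,\theta_0)$. Then~\eqref{eq:inv} holds by (P1).

Suppose that the controller proposes an edge at an instant $t^*\ge t+\delta$. Since $t\in I_0$ and $I_0$ is shorter than $\delta$, we have $t^*>\max I_0$. The perturbator repeats the following step until $t^*\in I_0$.
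\begin{itemize}
\item If $t^*\ge\min I_1$, it simulates an advance.
\item Otherwise it simulates a stop, say the $i$th. The new window $J$ is centred at $t^*$, and $\lambda$ is chosen so that $\lambda w_1$ is the distance from $I_0$ to $J$. It takes $J$ of positive length less than $\delta$, and so short that the distance from $J$ to $I_1$ is at least $(1-\theta_i)(1-\lambda)w_1$.
\end{itemize}
This takes finitely many steps, and at least one, so afterwards $\varphi=1$. Deleting a window leaves a distance at least as large as the sum of the two merged gaps. Hence the actual vector after an advance is at least the vector prescribed by the gap game. After the $i$th stop it is at least $1-\theta_i$ times the prescribed vector. By (P1) and (P2), the invariant is preserved.

The guard holds at $t^*$, so the edge can be fired in the gap game. The perturbator selects a slot whose successor maximises $U$, and moves $t^*$ to an interior point $t'$ of $I_0$ in that slot. This is allowed because $I_0$ is shorter than $\delta$. Again (P1) and (P2) preserve the invariant.

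The simulated moves pay the price $\eta(\ell)\ge0$ for disjoint subintervals of $[t,t']$. So the real cost of the play is always at least $c$. If the play reaches a target, then $U=0$, and~\eqref{eq:inv} shows that $V$ is finite and that the real cost is at least $(1-\theta)V$. Otherwise the cost is $+\infty$. As $\theta$ was arbitrary, $\Opt^\delta(\A)\ge V$.

\subsection{The upper bound}

Take a plan from $q_0$ whose cost at $w=(1)$ is less than $K$. Its cost is continuous in its finitely many numbers $\lambda$, so we may assume that they all lie in $(0,1)$. Then all vectors along the plan have positive entries with sum $1$.

Let $H$ be the height of the plan. Let $\mu>0$ be a lower bound on all these entries and on all the quantities $\lambda w_1$ in its stops. Fix $\zeta>0$ with $(4H+1)\zeta\le\mu$, and let $\delta\le\zeta$.

The controller follows the plan. It maintains \emph{ideal instants} $p_j$, for $j\in\Z$, with $p_{j+m}=p_j+1$ and $p_j-p_{j-1}=w_j$ for $1\le j\le m$. Initially $p_j=j$. An advance makes $p_1$ the current ideal instant, and a stop inserts $p_0+\lambda w_1$ as the current one. Ideal instants are deleted along with their blocks. After $i$ edges, the controller uses the windows $[p_j-2i\zeta,\,p_j+2i\zeta]$. They are disjoint because $4H\zeta<\mu$. We check by induction that they realise the current node.

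This is immediate at the start and for advances and stops. To fire an edge, the controller widens all windows by $\zeta$ on each side, so that every slot contains an instant of $I_0$. It proposes an instant in a slot that satisfies the guard. After a second widening by $\zeta$, the perturbed instant also lies in $I_0$. Its slot determines the child at which the plan continues, and the frame realises that child.

The proposed and actual instants of each edge are within $2H\zeta$ of its ideal instant. Between two edges, and before the first one, the plan makes at least one advance or stop, so ideal time increases by at least $\mu$. Every proposed delay is therefore at least $\mu-4H\zeta\ge\zeta\ge\delta$, and all proposals are legal.

Every actual delay exceeds the ideal one by at most $4H\zeta$. So the play reaches a target, and its cost exceeds that of the plan by at most $4H^2\zeta\max_\ell\eta(\ell)$. Choose $\zeta$ so small that the sum is less than $K$. The strategy depends on $\zeta$ but not on $\delta$. Hence it is uniform, and its limit cost is less than $K$. \qed

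\end{document}
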